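# Age-optimal Scheduling over Hybrid Channels with General Age Penalties and Random Delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source sends status updates over either a fast Gilbert-Elliott channel or a slow reliable channel. For linear age and a constant delay on the slow channel, Pan, Bedewy, Sun and Shroff proved that a threshold-type policy is optimal, with a direction that depends on four parameter regions. They left nonlinear age penalties open. We prove that a single direction is optimal for all channel parameters whenever the penalty has log-convex increments and the delay has an increasing failure rate. If the increments are log-concave, the slow channel is used on an interval of ages. The threshold theorem does not extend to all penalties: it already fails for cubic age. For an arbitrary non-decreasing penalty and a constant delay, we show that three thresholds suffice and that three can be necessary, and we obtain an optimal policy from the roots of scalar equations.

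**Index Terms:** Age of information, hybrid channels, nonlinear age penalty, threshold policies.

## 1 Introduction

The age of information is the time elapsed since the freshest delivered update was generated [2]. The damage caused by staleness is rarely proportional to the age. Estimation errors and deadline violations, for example, are nonlinear non-decreasing functions of it [3].

Pan, Bedewy, Sun and Shroff [1] studied a source that chooses between an unreliable mmWave channel with memory and a reliable sub-6GHz channel with constant delay. For linear age, they showed that the optimal choice is monotone in the age for each state of the mmWave channel. They simulated an exponential penalty and proposed nonlinear penalties as future work. This raises the question of whether monotonicity holds for every non-decreasing penalty and, if not, what replaces it.

Our contributions are as follows:

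- For log-convex increments and a random delay with increasing failure rate, it is optimal to use the slow channel exactly when the age reaches a threshold. No parameter regions are needed. For log-concave increments, the slow channel is used on an interval of ages (Theorem 1).
- For every non-decreasing penalty and constant delay, three thresholds suffice. This bound is attained by a convex penalty, and cubic age already needs two (Theorem 2). Among the powers $\delta^k$, the single-threshold theorem holds exactly for $k\le1$ (Theorem 3).
- For every non-decreasing penalty and constant delay, one formula gives the optimal cost and policy (Theorem 4). For linear age, three of the cases in the solution of [1] are never needed (Corollary 1).

## 2 Related Works

The closest work is [1]. Dutta, Singh and Bhatnagar [4] recently studied remote state estimation over hybrid channels and obtained threshold-type policies, non-decreasing or non-increasing as in [1]. We claim no priority for the existence of thresholds under estimation-error costs with a constant delay.

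Channels with equal delays and different prices were considered in [5]. Yao, Bedewy and Shroff [6] treated two transmission rates with independent errors and linear age. They showed that the faster rate should always be used when its mean delivery time is smaller. Corollary 1(c) is a counterpart for a channel with memory. Selection among several update-through-queue channels was studied in [7]. General non-decreasing penalties have been treated for sampling over a single channel [3], [8].

We borrow two ideas from [1]: idling is dominated by the fast channel, and the decisions in the two channel states can be compared through the sign of the channel correlation. We also use the vanishing-discount method [9], an elementary case of variation diminishing [10], and Dinkelbach's method [11], which [1] uses as well.

## 3 System Model and Problem Formulation

### 3.1 System Models

Time is slotted. Channel 1 is a Markov chain on $\{0,1\}$ (OFF, ON) with transition matrix $P$, where $P(0,0)=p$ and $P(1,1)=q$ lie in $(0,1)$. We write
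$$r=r_0=1-p,\qquad r_1=q,$$
so that $r_l=P(l,1)$. The scheduler knows the state of Channel 1 in the previous slot. A packet sent on Channel 1 takes one slot and is delivered if the channel is ON in that slot.

A packet sent on Channel 2 is delivered after $D\ge2$ slots. The delays are i.i.d., independent of Channel 1, and not known in advance. Nothing else can be sent while Channel 2 is busy. When it is free, the scheduler sends a fresh packet on one channel or idles for a slot.

The age $\Delta(t)$ grows by one per slot, except that a delivery resets it to the transmission time of the delivered packet. Each slot costs $f(\Delta(t))$, where $f:\{1,2,\dots\}\to[0,\infty)$ is non-decreasing. The model of [1] is the case $f(\delta)=\delta$ and $D\equiv d$.

Define
$$K(\delta)=\sum_{i\ge1}\Pr(D>i)f(\delta+i)\quad(\delta\ge0),\qquad S(\delta)=f(\delta)+K(\delta)\quad(\delta\ge1).$$
Thus $S(\delta)$ is the expected cost of a Channel 2 transmission started at age $\delta$. Throughout, we assume that $\bar d=\mathbb E[D]<\infty$ and $\mathbb E[S(\delta+D)]<\infty$ for all $\delta$. For a constant delay, this places no restriction on $f$.

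### 3.2 Problem Formulations

We minimize over all causal policies $\pi$:
$$\bar\Delta_{\rm opt}=\inf_\pi\limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\mathbb E[f(\Delta_\pi(t))].\tag{1}$$

When Channel 2 is free, the *decision state* is $(\delta,l)$, where $\delta$ is the age and $l$ is the previous state of Channel 1. A *stationary policy* is a map $\mu(\delta,l)\in\{1,2\}$. It is optimal if it attains (1) from every initial decision state. It has a *threshold* at each $\delta$ for which $\mu(\delta,l)\ne\mu(\delta-1,l)$.

## 4 Main Results

### 4.1 Optimality of Threshold-type Policies

**Definition 1.** Let $w(\delta)=f(\delta+1)-f(\delta)$. The penalty has *log-convex increments* if
$$w(a)w(b+k)\ge w(a+k)w(b)\qquad(1\le a\le b,\ k\ge0),\tag{2}$$
and *log-concave increments* if the reverse inequality holds. The delay has *increasing failure rate* (IFR) if $\Pr(D=i\mid D\ge i)$ is non-decreasing where it is defined.

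Log-convex increments cover $\delta^k$ for $0<k\le1$, $\log\delta$, and all sums of increasing exponentials, convex or concave. Log-concave increments cover $\delta^k$ for $k\ge1$, the violation indicator $\mathbf 1\{\delta>n\}$, and $\min\{\delta,n\}$. Constant, uniform and shifted geometric delays are IFR.

**Theorem 1.** *Problem (1) has an optimal stationary policy $\mu^*$ whose sets $\Sigma_l=\{\delta:\mu^*(\delta,l)=2\}$ have the following properties.*

*(a) If $f$ has log-convex increments and $D$ is IFR, there are $\lambda_0,\lambda_1\in\{1,2,\dots,\infty\}$ such that*
$$\mu^*(\delta,l)=\begin{cases}1,&\delta<\lambda_l,\\2,&\delta\ge\lambda_l.\end{cases}\tag{3}$$

*(b) If $f$ has log-concave increments and $D$ is IFR, then $\Sigma_0$ and $\Sigma_1$ are intervals, possibly empty or unbounded.*

*(c) If $w(\delta)=Cb^\delta$ with $C\ge0$ and $b>0$ (an affine or exponential penalty), then (3) holds without the IFR assumption.*

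*(d) For all $f$ and $D$, we have $\Sigma_1\subseteq\Sigma_0$ if $p+q\ge1$, and $\Sigma_0\subseteq\Sigma_1$ if $p+q\le1$.*

*Proof.* See Section 7.2. ∎

In the channel model of [1], the shape assumption on $f$ can be removed entirely, at the price of two more thresholds.

**Theorem 2.** *Let $D\equiv d$.*

*(a) For every non-decreasing $f$, there are $a,b,e\in\{1,2\}$, $s\in\{2,\dots,d\}$ and $s'\in\{d+1,\dots,\infty\}$ such that the following policy is optimal:*
$$\mu(\delta,1)=\begin{cases}a,&\delta<d,\\ b,&\delta\ge d,\end{cases}\qquad
\mu(\delta,0)=\begin{cases}1,&\delta<s,\\2,&s\le\delta<d,\\ e,&\delta=d,\\1,&d<\delta<s',\\2,&\delta\ge s'.\end{cases}\tag{4}$$
*It has at most one threshold for $l=1$ and at most three for $l=0$.*

*(b) Let $d=3$, $p=9/16$ and $f(\delta)=\delta^3$. For all $q$ sufficiently close to $1$, every optimal stationary policy satisfies*
$$\mu(2,0)=1,\qquad\mu(3,0)=2,\qquad\mu(4,0)=1.$$
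*Hence no policy that is monotone in the age, in either direction, is optimal.*

*(c) For each such $(p,q,d)$, there is a convex increasing $f$ for which every optimal stationary policy has at least three thresholds for $l=0$.*

**Theorem 3.** *Let $f(\delta)=\delta^k$ with $k>0$. A policy of the form (3) is optimal for all $(p,q)$ and all IFR delays if and only if $k\le1$.*

*Proofs.* See Section 7.3. ∎

#### 4.1.1 Insights Behind the Threshold Structure

Imagine a decision at age $0$. A packet sent on Channel 2 would be no fresher than what the destination already holds, so sending it is the same as idling. Channel 1 is therefore at least as good at this virtual age. This boundary condition fixes the direction of the threshold for all parameters.

The number of later changes is governed by the shape of
$$\varphi_x(\delta)=(1-x)S(\delta+1)-K(\delta)=\sum_{i\ge1}\big[\Pr(D=i)-x\Pr(D\ge i)\big]f(\delta+i).\tag{5}$$
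Up to a constant, $\varphi_r(\delta)$ is the cost of trying Channel 1 once more in the OFF state before moving to Channel 2. In Theorem 1(a) and (b), this sequence changes direction at most once. This property takes the place of super-modularity.

### 4.2 Optimal Scheduling Policy

Let $D\equiv d$, and write $\omega=(a,s,b,e)$ for the part of (4) that concerns ages at most $d$. Let $\Omega$ be the set of such $\omega$ with $(b,e)\ne(2,2)$, where we fix the irrelevant parameter $s=d$ when $a=2$. Then $|\Omega|=3d$.

For $\omega\in\Omega$, let $C_1$ and $T_1$ be the expected cost and time needed to reach the decision state $(d+1,0)$ from $(1,1)$. Let $C_2$ and $T_2$ be the same quantities from $(d,l)$ with $l\sim P^d(0,\cdot)$. They are obtained from linear systems of size three, indexed by $(1,1)$, $(d,0)$ and $(d,1)$. Define
$$c_\omega(\beta)=\beta\big(1-rd+r(T_1-T_2)\big)-r(C_1-C_2),$$
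$$\Psi_\omega(\beta)=S(d+1)+C_2-\beta(d+T_2)+\min_{d<s'\le\infty}\sum_{i=d+1}^{s'-1}p^{\,i-d-1}\big[\varphi_r(i)-c_\omega(\beta)\big].\tag{6}$$

**Theorem 4.** *For every non-decreasing $f$, the function $\Psi_\omega$ is concave and strictly decreasing, with a unique root $\beta_\omega\ge0$, and*
$$\bar\Delta_{\rm opt}=\min\Big\{\frac{S(d)}d,\ \min_{\omega\in\Omega}\beta_\omega\Big\}.$$
*If the minimum is $S(d)/d$, always using Channel 2 is optimal. If it is $\beta_\omega$, then (4) is optimal with this $\omega$ and any minimizer $s'$ in $\Psi_\omega(\beta_\omega)$.*

*If $f$ has log-convex or log-concave increments, only three values of $s'$ need to be compared in (6): $d+1$, $\infty$, and the unique $i>d+1$, if any, with $\varphi_r(i-1)<c_\omega(\beta)\le\varphi_r(i)$.*

*Proof.* See Section 7.3. ∎

Each root can thus be found by bisection.

### 4.3 Optimal Scheduling Policy for Linear Age

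**Corollary 1.** *Let $f(\delta)=\delta$ and $\mathbb E[D^2]<\infty$. The thresholds in (3) can be chosen so that:*

*(a) $\lambda_0=\infty$ if and only if $r\bar d\ge1$;*

*(b) $\lambda_1=\infty$ if and only if $1+(1-q)\min\{\bar d,1/r\}\le\bar d$.*

*(c) Moreover, if $D\equiv d$, always using Channel 1 is optimal if and only if $(1-p)d\ge1$, whatever the value of $q$.*

*Proof.* See Section 7.4. ∎

For $D\equiv d$, conditions (a) and (b) describe the regions $\mathbf B_1\cup\mathbf B_4$ and $\mathbf B_1\cup\mathbf B_2$ of [1], respectively. So [1, Theorem 1] follows, and each of its "non-increasing" decisions can be taken to be the constant decision $1$. The last two cases of [1, Theorem 3] and the second case of [1, Theorem 5] are never needed.

## 5 Numerical Results

We illustrate Theorem 2(b) with $d=3$, $p=9/16$ and $f(\delta)=\delta^3-1$. The constant shift does not affect optimality. Table 1 gives the relative costs $Q_1,Q_2$ of the two actions, defined in (7), in the limit $q\to1$. The entries are rounded values of exact expressions given in Section 7.3.

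**Table 1.** Relative action costs for the cubic penalty.

| State | $Q_1$ | $Q_2$ | Better channel |
|---|---|---|---|
| $(1,1)$ | 0 | 59 | 1 |
| $(3,1)$ | 26 | 239 | 1 |
| $(2,0)$ | 167.38 | 168.12 | 1 |
| $(3,0)$ | 287.99 | 285.12 | 2 |
| $(4,0)$ | 465.77 | 474.12 | 1 |

At age 3, Channel 2 is worthwhile as insurance against a long blockage. At larger ages, the smaller mean delivery time of Channel 1, namely $16/7<3$, prevails.

## 6 Conclusion

The threshold theorem for hybrid channels holds, in a single direction, for log-convex increments and IFR delays. For arbitrary non-decreasing penalties and a constant delay, the exact worst-case number of thresholds per channel state is three.

Two questions are not settled here. We give no bound on the number of thresholds when the penalty is arbitrary and the delay is random. We also do not decide whether the quadratic penalty with a constant delay ever needs the second threshold allowed by Theorem 1(b).

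## 7 Appendices: Proofs of Main Results

### 7.1 Preliminaries

We write $x^+=\max\{x,0\}$. The letter $C$ denotes finite constants. Given a number $g$ and a function $h$ with $h(1,1)=0$, set
$$\begin{aligned}Q_1(\delta,l)&=f(\delta)-g+(1-r_l)h(\delta+1,0),\\ Q_2(\delta,l)&=S(\delta)-\bar dg+\mathbb E\sum_{l'}P^D(l,l')h(D,l').\end{aligned}\tag{7}$$

**Lemma 1.** *With $g=\bar\Delta_{\rm opt}<\infty$, there is a function $h$, non-decreasing in $\delta$, such that*
$$h(1,1)=0,\qquad -C\le h(\delta,l)\le2S(\delta+1)+C,\qquad h=\min\{Q_1,Q_2\}.$$
*Every stationary policy that attains this minimum in all states is optimal.*

*Proof.* See Appendix A. ∎

For $\delta\ge0$, define
$$J(\delta,l)=K(\delta)-(\bar d-1)g+\mathbb E\sum_{l'}P^{D-1}(l,l')h(D,l'),$$
$$G(\delta)=J(\delta,1),\qquad B(\delta)=J(\delta,0)-h(\delta+1,0),\qquad A_l=r_lG+(1-r_l)B.$$
For $\delta\ge1$, we have $A_l(\delta)=Q_2(\delta,l)-Q_1(\delta,l)$. The definition extends this difference to the virtual age $0$.

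Let $\mu^*$ use Channel 2 exactly when $A_l(\delta)<0$. It is optimal by Lemma 1.

**Lemma 2.** *We have $G\ge0$ and $A_l(0)\ge0$. There are constants $c_0,c_1$ such that, for $\delta\ge0$,*
$$A_l(\delta)=c_l-\varphi_{r_l}(\delta)+(1-r_l)A_0(\delta+1)^+,\tag{8}$$
$$pA_1(\delta)=(1-q)A_0(\delta)+(q-r)G(\delta).\tag{9}$$

*Proof.* The inequality $h\le Q_1$ reads
$$h(\delta,l)\le f(\delta)-g+\sum_{l'}P(l,l')h(\delta+1,l')-r_lh(\delta+1,1),\tag{10}$$
and $h(\delta+1,1)\ge h(1,1)=0$. Drop the last term, iterate $D-1$ times from age $1$, and average over $D$. This gives $h(1,l)\le J(0,l)$. Hence $G(0)\ge0$ and $B(0)\ge0$. Since $G$ is non-decreasing, the first two claims follow.

Up to additive constants, $J(\delta,l)$ equals $K(\delta)$, and
$$h(\delta+1,0)=Q_2(\delta+1,0)-A_0(\delta+1)^+$$
equals $S(\delta+1)-A_0(\delta+1)^+$. This gives (8). Eliminating $B$ between $A_0$ and $A_1$ gives (9). ∎

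The next lemma is used to show that a policy is *not* optimal.

**Lemma 3.** *Suppose that $f$ is polynomially bounded and $D$ has finite moments of all orders. Let $(g,h)$, with $h$ polynomially bounded, satisfy $h=\min\{Q_1,Q_2\}$ on a nonempty set of states closed under both actions.*

*Under any stationary $\mu$, the chain of decision states has a unique stationary distribution $\nu$, and the average cost is*
$$g+\frac{\sum_x\nu(x)\,[Q_{\mu(x)}(x)-h(x)]}{\sum_x\nu(x)\,\tau_{\mu(x)}},\qquad\tau_1=1,\ \tau_2=\bar d.\tag{11}$$
*Thus $\mu$ is optimal if and only if it attains the minimum at all its recurrent states. If $\Pr(D=d)>0$, then $\nu(d,0)$ has a positive lower bound that does not depend on $\mu$.*

*Proof.* See Appendix B. ∎

### 7.2 Proof of Theorem 1

A sequence is *quasi-convex* if it is non-increasing and then non-decreasing, where either part may be empty. It is *quasi-concave* if its negative is quasi-convex. Define
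$$\chi(\delta)=\varphi_r(\delta)+(r-q)f(\delta+1)=(1-q)f(\delta+1)+pK(\delta+1)-K(\delta).\tag{12}$$

**Lemma 4.** *On $\delta\ge0$, the sequences $\varphi_r,\varphi_q,\chi$ are quasi-convex under the hypotheses of Theorem 1(a) or (c). They are quasi-concave under those of Theorem 1(b).*

*Proof.* See Appendix C. ∎

**Lemma 5.** *Let $f$ have log-convex or log-concave increments.*

*(a) If $A_0(\delta)\ge0$ for all large $\delta$, then $\sum_np^nf(n)<\infty$.*

*(b) If $\sum_np^nf(n)<\infty$, then $p^nK(n)\to0$ and $p^nA_l(n)\to0$.*

*(c) If the increments are log-concave and $\sum_np^nf(n)=\infty$, then $\chi$ is non-decreasing.*

*Proof.* See Appendix D. ∎

**Lemma 6.** *Let real sequences on $\{0,1,\dots\}$ satisfy*
$$z(0)\ge0,\qquad z(n)=\theta(n)+p\tilde z(n+1),\qquad z\le\tilde z\le z^+.$$

*(a) Suppose that $\theta$ is quasi-concave, and that $p^nz(n)\to0$ if $z$ is eventually nonnegative. Then $\{z<0\}$ is empty or a half-line.*

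*(b) Suppose that $\theta$ is non-increasing, or that $\theta$ is quasi-convex and $\liminf_np^n\tilde z(n)\ge0$. Then $\{z<0\}$ is an interval.*

*Proof.* Call $i$ a down-crossing if $z(i)\ge0>z(i+1)$, and an up-crossing if $z(i)<0\le z(i+1)$. The recursion gives $\theta(i)\ge0$ at a down-crossing and $\theta(i)<0$ at an up-crossing.

(a) Suppose the claim fails. Since $z(0)\ge0$, some down-crossing is followed by an up-crossing $i$. Quasi-concavity gives $\theta<0$ on $[i,\infty)$.

If $n>i$ and $z(n)\ge0$, then $p\tilde z(n+1)>z(n)\ge0$, which forces $z(n+1)=\tilde z(n+1)$. So $p^nz(n)$ is nonnegative and strictly increasing for $n>i$. This contradicts $p^nz(n)\to0$.

(b) If the claim fails, some up-crossing is followed by a down-crossing $i$. This is impossible when $\theta$ is non-increasing.

If $\theta$ is quasi-convex, then $\theta\ge0$ on $[i,\infty)$, so $p\tilde z(n+1)\le z(n)\le\tilde z(n)$ there. Hence $p^n\tilde z(n)\le p^{i+1}z(i+1)<0$ for all $n\ge i+2$, a contradiction. ∎

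We now prove the theorem. Part (d) follows from (9) and $G\ge0$, since $q-r=p+q-1$. We treat (a)–(c) in three steps.

*Step 1: $l=0$.* By (8), Lemma 6 applies with $z=A_0$, $\tilde z=A_0^+$ and $\theta=c_0-\varphi_r$. Lemma 4 gives the shape of $\theta$. The limit condition in Lemma 6(a) follows from Lemma 5(a),(b). The one in Lemma 6(b) holds because $\tilde z\ge0$. This proves the claims about $\Sigma_0$.

*Step 2: $l=1$ and $q\ge r$.* Here $\Sigma_1\subseteq\Sigma_0$. Put $\theta_1=c_1-\varphi_q$. By (8), $A_1(\delta)\ge\theta_1(\delta)$, with equality if $\delta+1\in\Sigma_0$.

In cases (a) and (c), we may assume $\lambda_0<\infty$. Then $A_1\ge0$ on $[0,\lambda_0-1]$, and $A_1=\theta_1$ is quasi-concave on $[\lambda_0-1,\infty)$. So once $A_1$ is negative, it stays negative.

In case (b), let $j<k<m$ with $j,m\in\Sigma_1$. Then $\theta_1(j)$ and $\theta_1(m)$ are negative, so $\theta_1(k)<0$ by quasi-convexity. Also $k+1\in[j,m]\subseteq\Sigma_0$. Thus $A_1(k)=\theta_1(k)<0$, and $\Sigma_1$ is an interval.

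*Step 3: $l=1$ and $q<r$.* Let
$$z=A_1,\qquad\tilde z=\frac{(1-q)A_0^+-(r-q)G}{p}.$$
By (9), $\tilde z=z$ where $A_0\ge0$, and $z<\tilde z\le0$ elsewhere. So $z\le\tilde z\le z^+$. Substitute $(1-q)A_0^+=p\tilde z+(r-q)G$ in (8). Since $G-K$ is constant, we obtain
$$z(\delta)=c-\chi(\delta)+p\tilde z(\delta+1)$$
for a constant $c$.

Consider cases (a) and (c). If $z$ is eventually nonnegative, then so is $A_0$ by (9), and Lemma 5 gives $p^nz(n)\to0$. Lemma 6(a) applies.

Consider case (b). If $\sum p^nf(n)<\infty$, then $\tilde z\ge-(r-q)G/p$ and Lemma 5(b) give $\liminf p^n\tilde z(n)\ge0$. Otherwise $c-\chi$ is non-increasing by Lemma 5(c). In both situations Lemma 6(b) applies. ∎

### 7.3 Proofs of Theorem 2–Theorem 4

We write $R(\delta)=\sum_{i\ge0}p^if(\delta+i)$.

#### 7.3.1 Proof of Theorem 2

(a) Set $a=\mu^*(1,1)$, $b=\mu^*(d,1)$ and $e=\mu^*(d,0)$. Let $s$ be the first element of $\Sigma_0\cap[2,d-1]$, or $d$ if there is none. Let $s'$ be the first element of $\Sigma_0\cap[d+1,\infty)$, or $\infty$ if there is none.

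Every delivery leads to $(1,1)$, $(d,0)$ or $(d,1)$. From there until the next delivery, the only further decision states are consecutive OFF states, and they end at the first use of Channel 2 at the latest. Hence (4) and $\mu^*$ generate the same process from each of these three states.

From any other state, (4) makes a delivery with finite expected time and cost. For $s'=\infty$ this needs $R<\infty$, which is Lemma 5(a); its proof does not use the shape of $f$. So (4) is optimal. Finally, the pattern $1,2,e,1,2$ has at most three changes.

(b) Replace $f$ by $\delta^3-1$. The set $X=\{(1,1),(3,1)\}\cup\{(\delta,0):\delta\ge2\}$ is closed under both actions. Let $\mu_0$ use Channel 2 only at $(3,0)$.

We solve $h=Q_{\mu_0}$ on $X$. Take $h(1,1)=0$ and $h(\delta,0)=R(\delta)-g/r$ for $\delta\ge4$, where
$$R(\delta)=\tfrac{16}7(\delta^3-1)+\tfrac{432}{49}\delta^2+\tfrac{10800}{343}\delta+\tfrac{131472}{2401}.$$
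The remaining equations are
$$\begin{aligned}0&=-g+(1-q)h(2,0),\\ h(3,1)&=26-g+(1-q)(R(4)-g/r),\\ h(3,0)&=213-3g+P^3(0,1)h(3,1)+P^3(0,0)h(3,0),\\ h(2,0)&=7-g+p\,h(3,0).\end{aligned}$$
At $q=1$ this linear system is nonsingular, with solution
$$g=0,\qquad h(3,1)=26,\qquad h(3,0)=26+\frac{213}{1-p^3},\qquad h(2,0)=7+p\,h(3,0).$$
At this point $Q_2(\delta,1)=S(\delta)+26$ and $Q_2(\delta,0)=S(\delta)+h(3,0)-213$. Also $Q_1(\delta,0)=R(\delta)$ for $\delta\ge3$. The values $S(1),\dots,S(4)$ are $33,96,213,402$, and Table 1 follows.

The action of $\mu_0$ is strictly better in all five rows of the table. By continuity, this remains true for $q$ close to $1$. For $\delta\ge4$, the difference $Q_2(\delta,0)-Q_1(\delta,0)$ equals a constant depending on $q$ plus
$$\tfrac57\delta^3+\tfrac9{49}\delta^2-\tfrac{5655}{343}\delta,$$
which is increasing in that range. So $\mu_0$ is the strict minimizer on all of $X$. Its recurrent class is $X$.

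By Lemma 3, $(3,0)$ is recurrent under any optimal stationary policy, and that policy agrees with $\mu_0$ at every recurrent state. It therefore agrees with $\mu_0$ on $X$.

(c) Fix such a $q$, and let $g$ be the optimal cubic cost. Order five states as
$$(3,0),\ (3,1),\ (1,1),\ (2,0),\ (4,0).$$
Under $\mu_0$, each state after the first is reached in one step, with positive probability, from an earlier one. Suppose a policy differs from $\mu_0$ somewhere on this list. By Lemma 3, the first state at which it differs has stationary probability bounded below, uniformly in the policy. By (11), its cubic cost is at least $g+\varepsilon$ for a fixed $\varepsilon>0$.

Now take the convex increasing penalty
$$f_N(\delta)=\delta^3-1+(2^\delta-2^N)^+,\qquad N\ge7.$$
Modify $\mu_0$ so that it also uses Channel 2 at all OFF ages $\delta\ge N-2$. In its recurrent class the age never exceeds $N$, so its $f_N$-cost equals its cubic cost. By (11), this is $g+O(N^3p^N)$.

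For large $N$, every $f_N$-optimal stationary policy thus has cubic cost below $g+\varepsilon$. It therefore takes the actions $1,2,1$ at OFF ages $2,3,4$, and $(4,0)$ is recurrent. It must use Channel 2 at some larger OFF age, since otherwise $2p>1$ makes its $f_N$-cost infinite. This is a third threshold. ∎

#### 7.3.2 Proof of Theorem 3

For $k\le1$, the sequence $w(\delta)=\int_0^1k(\delta+t)^{k-1}dt$ is a mixture of log-convex sequences, so it is log-convex. Theorem 1(a) applies.

Let $k>1$. Take $q=r$, so that $h$ and $A_l$ do not depend on $l$. Take $\Pr(D=i)=2^{1-i}$ for $i\ge2$, which is IFR with $\bar d=3$.

Suppose that an optimal policy uses only Channel 1 in its recurrent class. Lemma 3 gives $h=Q_1$ at all ages. Since $h$ is polynomially bounded, $h(\delta,l)=R(\delta)-g/r$ and $g=rR(1)$. Therefore
$$0\le A_0(\delta)=S(\delta)-R(\delta)+\mathbb E[R(D)]-3rR(1)\qquad(\delta\ge1).\tag{13}$$
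At $r=1/3$, we have
$$\sum_{i\ge0}\Pr(D>i)=\sum_{i\ge0}p^i=3,\qquad\sum_{i\ge0}i\Pr(D>i)=4,\qquad\sum_{i\ge0}ip^i=6.$$
Dominated convergence gives $S(\delta)-R(\delta)=(-2+o(1))k\delta^{k-1}\to-\infty$. So the last expression in (13) is negative at some $\delta$. It is continuous in $r$, so we can fix $r>1/3$ at which (13) still fails.

For this $r$, an optimal policy must use Channel 2 in its recurrent class. Then every state with age at least $2$ is recurrent. However, $\varphi_r(\delta)\sim(1-3r)\delta^k\to-\infty$, so (8) gives $A_l(\delta)>0$ for all large $\delta$. By Lemma 3, the policy uses Channel 1 at all large ages. It cannot have the form (3). ∎

#### 7.3.3 Proof of Theorem 4

By Theorem 2(a), it suffices to minimize over the policies (4). If $b=e=2$, then only Channel 2 is used from $(d,0)$ onward, and the cost is $S(d)/d$.

If $\omega\in\Omega$, the state $(d+1,0)$ is reached in finite expected time from each of $(1,1)$, $(d,0)$ and $(d,1)$. By the renewal-reward theorem, the cost is $N(s')/T(s')$, where $N$ and $T$ are the expected cost and length of a cycle from $(d+1,0)$. We have
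$$N(d+1)=S(d+1)+C_2,\qquad T(d+1)=d+T_2.$$
Raising $s'$ from $i$ to $i+1$ matters only if $(i,0)$ is reached, which has probability $p^{i-d-1}$. On that event, the expected cost changes by
$$f(i)+rC_1+p\big(S(i+1)+C_2\big)-S(i)-C_2=\varphi_r(i)+r(C_1-C_2),$$
and the expected length changes by $1-rd+r(T_1-T_2)$. Hence the quantity minimized in (6), including the terms outside the sum, is $N(s')-\beta T(s')$.

As $s'\to\infty$, we have $T(s')\to T(\infty)$ and $N(s')\to N(\infty)\in[0,\infty]$. For the second limit, note that $p^nS(n)\to0$ if $\sum p^nf(n)<\infty$, while $N(s')\to\infty$ otherwise. So the minimum is attained.

The lengths $T(s')$ are bounded and at least $1$. Thus $\Psi_\omega$ is finite, concave and strictly decreasing, and its root is $\min_{s'}N(s')/T(s')$.

Finally, if the smallest minimizer $i$ is neither $d+1$ nor $\infty$, then $\varphi_r(i-1)<c_\omega(\beta)\le\varphi_r(i)$. A quasi-convex or quasi-concave sequence has at most one such $i$, so Lemma 4 gives the last claim. ∎

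### 7.4 Proof of Corollary 1

For $f(\delta)=\delta$, the sequence $\varphi_x$ is affine with slope $1-x\bar d$. If $\Sigma_0$ is empty, then $h(\delta,0)=R(\delta)-g/r$, because $h$ grows at most linearly. In that case $A_0$ and $A_1$ are affine on $\delta\ge0$, with slopes $\bar d-1/r$ and $-H$, where
$$H=1+\frac{1-q}{r}-\bar d.$$

(a) If $\lambda_0<\infty$, then (8) gives $\varphi_r(\lambda_0-1)\le c_0<\varphi_r(\lambda_0)$, so $r\bar d<1$. If $\lambda_0=\infty$, then $A_0\ge0$ forces $\bar d\ge1/r$.

(b) If $r\bar d\ge1$, then $A_1(0)\ge0$ shows that $\lambda_1=\infty$ exactly when $H\le0$.

If $r\bar d<1$, then $A_1$ has slope $q\bar d-1$ on $[\lambda_0-1,\infty)$. A negative slope gives $\lambda_1<\infty$. A nonnegative slope implies $q>r$, so $A_1\ge0$ on $[0,\lambda_0-1]$ by (9), and hence everywhere.

(c) If $rd<1$, always using Channel 1 is not optimal, by (a) and Lemma 3.

Let $rd\ge1$. Since $\Sigma_0$ is empty, it suffices to prove $A_1(1)=A_1(0)-H\ge0$, because $\mu^*$ then uses only Channel 1 from $(1,1)$. We may assume $H>0$. Then
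$$H\le1-qd,\qquad q<r,\qquad r<\frac1{d-1}.$$
The functions $Q_1(\cdot,1)$ and $Q_2(\cdot,1)$ have slopes $d+H$ and $d$, so $h(d,1)\ge d(d-1)$. Repeat the iteration of (10) in Lemma 2, but keep the last term of (10) in the final step. This gives
$$A_1(0)\ge P^d(1,1)\,h(d,1)\ge rP^{d-1}(1,0)\,d(d-1)\ge(d-1)P^{d-1}(1,0).$$
For $d=2$, the right side is $1-q\ge H$. For $d\ge3$, it is at least $(d-1)(1-r)>d-2\ge1\ge H$. ∎

## Appendix A: Proof of Lemma 1

Let $V_\alpha$ be the optimal cost with discount factor $\alpha$ per slot. It is non-decreasing in $\delta$, since running the same actions from a smaller age keeps the age no larger on every sample path. Consequently, Channel 1 is at least as good as idling in the discounted Bellman equation.

*Uniform bounds.* Consider the policy that uses Channel 1 when $l=1$ and Channel 2 when $l=0$. Let $M(\delta,l)$ be its expected cost until the next visit to $(1,1)$.

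Each Channel 2 transmission is immediately followed by a Channel 1 success with probability at least $q\min\{q,r\}$. After a Channel 2 delivery with delay $D$, the expected cost until the next delivery is at most $f(D)+S(D+1)$, which is integrable. Wald's identity gives $M(\delta,l)\le2S(\delta+1)+C$.

Put $g_\alpha=(1-\alpha)V_\alpha(1,1)$ and $h_\alpha=V_\alpha-V_\alpha(1,1)$. Then $0\le g_\alpha\le M(1,1)$ and $h_\alpha\le M$. The Bellman equation between decision epochs is
$$h_\alpha(x)=\min_{u\in\{1,2\}}\mathbb E_u\Big[\sum_{i=0}^{\tau-1}\alpha^i\big(f(\delta+i)-g_\alpha\big)+\alpha^\tau h_\alpha(x')\Big],\tag{14}$$
where $x=(\delta,l)$, $\tau$ is the duration of the action, and $x'$ is the next decision state.

Using Channel 1 until its first failure shows that $V_\alpha(1,1)\le f(1)/(1-q)+V_\alpha(2,0)$. By monotonicity, $h_\alpha\ge-f(1)/(1-q)$ except possibly at $(1,0)$. That state is never a successor, so (14) also bounds $h_\alpha(1,0)$ uniformly from below.

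*Passing to the limit.* Choose $\alpha_n\uparrow1$ along which $g_\alpha\to g$ and $h_\alpha\to h$ pointwise. Dominated convergence in (14) gives $h=\min\{Q_1,Q_2\}$.

For nonnegative costs, the upper Cesàro limit is at least the upper Abel limit. So every policy, from every initial state $x$, costs at least $\lim_n(1-\alpha_n)V_{\alpha_n}(x)=g$.

*Attainment.* Under a minimizing policy, sum the optimality equation over the decisions made before slot $T$. Their number is a stopping time bounded by $T$. Since $h\ge-C$,
$$\mathbb E\sum_{t<T}f(\Delta(t))\le g\Big(T+\mathbb E\max_{n\le T}D_n\Big)+h(x)+C,$$
where the $D_n$ are the successive delays. Finally, $\mathbb E\max_{n\le T}D_n=o(T)$ because $\bar d<\infty$. ∎

## Appendix B: Proof of Lemma 3

Fix $d$ with $\Pr(D=d)>0$. Any use of Channel 2 can lead to $(d,0)$. So can a Channel 1 success followed by $d-1$ failures. Thus, from any state and under any $\mu$, the state $(d,0)$ is reached within $d$ decisions with probability at least a fixed $\varepsilon>0$. This gives a unique stationary distribution, with $\nu(d,0)\ge\varepsilon/d$.

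The age at a decision epoch is the last reset value, $1$ or $D$, plus the number of subsequent failures. Each further failure has probability at most $\max\{p,1-q\}<1$. Hence the age has finite moments of all orders under $\nu$, and $h$ is $\nu$-integrable.

Average $Q_{\mu(x)}(x)-h(x)$ against $\nu$. The $h$-terms cancel, and the renewal-reward theorem gives (11). An optimal stationary policy exists by Lemma 1, so the optimality criterion follows. ∎

## Appendix C: Proof of Lemma 4

Each of the three sequences has the form $F(\delta)=\sum_{i\ge1}\gamma_if(\delta+i)$. If $w(\delta)=Cb^\delta$, the increments of $F$ are a constant multiple of $b^\delta$, so $F$ is monotone.

Now let $D$ be IFR. By (5), the coefficients of $\varphi_x$ satisfy $\gamma_i\le0$ for $i<m$ and $\gamma_i\ge0$ for $i\ge m$, for some $2\le m\le\infty$. Passing from $\varphi_r$ to $\chi$ only changes $\gamma_1$ from $-r$ to $-q$, so $\chi$ has the same property.

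Write $F(\delta+1)-F(\delta)=Y(\delta)-X(\delta)$, where
$$X(\delta)=\sum_{i<m}|\gamma_i|w(\delta+i),\qquad Y(\delta)=\sum_{j\ge m}\gamma_jw(\delta+j).$$
For log-convex increments and $\delta<\delta'$, applying (2) term by term gives
$$X(\delta)Y(\delta')\ge X(\delta')Y(\delta).$$
So $Y(\delta)>X(\delta)$ implies $Y(\delta')\ge X(\delta')$. Once $F$ has strictly increased, it never decreases.

For log-concave increments, the displayed inequality is reversed. So $X(\delta)>Y(\delta)$ implies $X(\delta')\ge Y(\delta')$, and $F$ is quasi-concave. ∎

## Appendix D: Proof of Lemma 5

(a) For large $\delta$ and every $n$, iterating $h=Q_1$ gives
$$h(\delta,0)=\sum_{i<n}p^i\big(f(\delta+i)-g\big)+p^nh(\delta+n,0).$$
Since $h\ge-C$, the series converges.

(b) The sequence $w$ is either eventually zero, or eventually positive with a monotone ratio $w(n+1)/w(n)$. Hence the summable sequence $p^nw(n)$ is non-increasing from some $n_0$ on. For $i\ge n_0$, this gives $p^nw(n+i)\le w(i)$.

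Since $\sum_{i\ge1}\Pr(D>i)w(i)=K(1)-K(0)<\infty$, dominated convergence yields
$$p^n\big(K(n+1)-K(n)\big)=\sum_{i\ge1}\Pr(D>i)\,p^nw(n+i)\to0.$$
Summing the increments and using $p<1$ gives $p^nK(n)\to0$. By Lemma 1, $|A_l(n)|\le C+K(n)+2S(n+1)$, so $p^nA_l(n)\to0$ as well.

(c) If $pw(n+1)<w(n)$ for some $n$, log-concavity makes $p^jw(j)$ decay geometrically for $j\ge n$. This would give $\sum p^jf(j)<\infty$. Hence $pw(n+1)\ge w(n)$ for all $n$. By (12),
$$\chi(\delta+1)-\chi(\delta)=(1-q)w(\delta+1)+\sum_{i\ge1}\Pr(D>i)\big[pw(\delta+i+1)-w(\delta+i)\big]\ge0.\qquad∎$$
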